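\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Feasibility of Linear Interference Alignment for MIMO Interference Broadcast Channels with Constant Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a multi-input-multi-output (MIMO) interference broadcast channel with generic constant coefficients, in which every user receives $d$ data streams and every number of antennas is a multiple of $d$. Liu and Yang proved that linear interference alignment (IA) is feasible for such a channel if and only if the system is proper. In this paper, we give a short, self-contained proof based on two observations. First, a polynomial system is generically solvable as soon as one choice of its coefficients makes it solvable for every right-hand side. Second, for a suitable choice the IA equations are linear, and any minimal dependent set of them has fewer unknowns than equations, which properness forbids. The proof uses no matching theorem, no construction of an invertible Jacobian matrix, and no algebraic geometry beyond the Nullstellensatz. It needs divisibility only at the base stations.
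\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{nterference} between cells limits the number of data streams that a cellular network can carry. Interference alignment (IA) \cite{CJ} raises this number by confining the unwanted signals at each receiver to a small subspace. When each base station (BS) serves several users and the BSs share channel knowledge but no data, the network is a multi-input-multi-output interference broadcast channel (MIMO-IBC). With one user per cell it is a MIMO interference channel (MIMO-IC). For constant coefficients, the basic question is which antenna configurations make linear IA feasible.

On the side of necessity, Yetis \emph{et al.} \cite{Yetis} called a system \emph{proper} if no subsystem of the IA equations has more equations than variables. Properness was proved necessary for MIMO-IC in \cite{RLL,BCT} and for MIMO-IBC by Liu and Yang \cite{LY}.

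On the side of sufficiency, the main tool has been the Jacobian matrix of the IA equations \cite{RLL,RLW,GBS}, although Schubert calculus also settles the symmetric square MIMO-IC \cite{BCT}. Razaviyayn, Lyubeznik and Luo \cite{RLL} showed that a proper MIMO-IC is feasible when all users have $d$ streams and $d$ divides all numbers of antennas. Ruan, Lau and Win \cite{RLW} needed divisibility on one side only. The main theorem of \cite[Theorem~2]{LY} is the counterpart of \cite{RLL} for MIMO-IBC. It is harder, because all streams of a BS reach a given user through the same channel, so that entries of the Jacobian matrix are repeated.

The proof in \cite{LY} has five stages. It discards variables to make the system square, obtains a perfect matching from Hall's theorem, builds an invertible Jacobian matrix for $d=1$ by two separate rules, and lifts this matrix to general $d$. It then invokes the Jacobian criterion of \cite{RLL}, which rests on the implicit function theorem and Chevalley's theorem. Later proofs of related results, for partial IA \cite{SLY} and for cells with opposite link directions \cite{KJYK}, follow the same route. We know of no simpler published proof.

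In this paper, we prove the theorem from two short lemmas. The contributions are as follows.
\begin{itemize}
\item We replace the matching and the construction of the Jacobian matrix by an argument about a minimal dependent set of linear equations (Lemma~\ref{lem:circuit}). The system need not be square, and all $d$ are treated at once.
\item We replace the Jacobian criterion by substituting values into a polynomial identity (Lemma~\ref{lem:special}).
\item We never use divisibility at the users, and we show by an example that divisibility at the BSs cannot be dropped.
\end{itemize}

Several ingredients are borrowed. The normal form of the equations and the necessity arguments are those of \cite{Yetis,RLL,LY}. Our special channel shares with \cite{RLL,LY} a vanishing corner block and scalar $d\times d$ blocks, and its Vandermonde part is an instance of the second rule in \cite{LY}. Lemma~\ref{lem:special} is an elementary case of the semicontinuity of fiber dimension, and it does the job of Lemmas~3.1--3.3 in \cite{RLW}. Lemma~\ref{lem:circuit} belongs to the tradition of treating Hall-type conditions through matrices with indeterminate entries \cite{Edmonds}. One-sided divisibility goes back to \cite{RLW} and may also be covered, for cellular networks, by the work of Rao and Lau \cite{RL}. What we offer as new is the proof.

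Section~\ref{sec:model} sets up the model. Section~\ref{sec:nec} derives the necessary conditions, and Section~\ref{sec:suf} proves the main theorem. Section~\ref{sec:disc} examines the divisibility hypothesis, and Section~\ref{sec:concl} concludes. The two lemmas are proved in the appendices.

\emph{Notations:} We write $(\cdot)^H$ for the Hermitian transpose, $\bm I_d$ for the $d\times d$ identity matrix, and $|\cdot|$ for cardinality. For a subfield $\mathbb L$ of $\mathbb C$, its algebraic closure in $\mathbb C$ is $\overline{\mathbb L}$. The letters $i,j$ always denote cells, and $u,v$ denote users.

\section{System Model}\label{sec:model}
There are $G$ cells. BS$_j$ has $M_j$ antennas and serves $K_j$ users. User $u$ has $N_u$ antennas and receives $d_u\ge1$ streams, and $d_j$ is the total number of streams in cell $j$. The channel from BS$_j$ to user $u$ is $\bm H_{uj}\in\mathbb C^{N_u\times M_j}$. We call it a \emph{direct} link if $u$ is in cell $j$, and a \emph{cross} link otherwise.

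User $u$ applies a receive matrix $\bm U_u\in\mathbb C^{N_u\times d_u}$. BS$_j$ applies a transmit matrix $\bm V_j\in\mathbb C^{M_j\times d_j}$, which consists of one block $\bm V_u$ of $d_u$ columns for each of its users. Linear IA is \emph{feasible} if these matrices can be chosen so that, for every cell $i$ and every user $u$ in it,
\begin{subequations}\label{eq:IA}
\begin{align}
\mathrm{rank}(\bm U_u^H\bm H_{ui}\bm V_u)&=d_u,\label{eq:IAa}\\
\bm U_u^H\bm H_{ui}\bm V_v&=\bm 0\quad\text{for all }v\ne u\text{ in cell }i,\label{eq:IAb}\\
\bm U_u^H\bm H_{uj}\bm V_j&=\bm 0\quad\text{for all }j\ne i.\label{eq:IAc}
\end{align}
\end{subequations}
Power constraints can then be met by scaling each $\bm V_u$.

Let $\bm T_i$ be the $d_i\times d_i$ matrix obtained by stacking $\bm U_u^H\bm H_{ui}\bm V_i$ over the users of cell $i$. Conditions \eqref{eq:IAa} and \eqref{eq:IAb} say that $\bm T_i$ is block diagonal and invertible. If $\bm T_i$ is merely invertible, replacing $\bm V_i$ by $\bm V_i\bm T_i^{-1}$ turns it into the identity and preserves \eqref{eq:IAc}. Thus \emph{IA is feasible if and only if \eqref{eq:IAc} has a solution for which every $\bm T_i$ is invertible.}

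We call the channels \emph{generic} if their entries are algebraically independent over $\mathbb Q$, that is, if they satisfy no nonzero polynomial with rational coefficients. Entries drawn independently from continuous distributions, or from a joint density, are generic with probability one. Indeed, there are countably many such polynomials, and each vanishes with probability zero.

We use two textbook facts about a subfield $\mathbb L$ of $\mathbb C$ \cite[Ch.~VIII, \S1 and Ch.~IX, \S1]{Lang}.
\begin{itemize}
\item \emph{Fact 1 (transcendence degree):} A field generated over $\mathbb L$ by $r$ numbers contains at most $r$ numbers that are algebraically independent over $\mathbb L$. Also, if a list is algebraically independent over $\mathbb Q$ and $\mathbb L$ is generated by part of it, then the rest is algebraically independent over $\overline{\mathbb L}$.
\item \emph{Fact 2 (Nullstellensatz):} Polynomials in $\mathbb L[z_1,\dots,z_r]$ have a common zero in $\overline{\mathbb L}^{\,r}$ unless the ideal they generate contains $1$.
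\end{itemize}

\section{Necessary Conditions for General Cases}\label{sec:nec}
This section reproves \cite[Theorem~1]{LY}, which supplies the easy half of the main theorem. Let $\mathcal J=\{(i,j):1\le i\ne j\le G\}$. For $\mathcal I\subseteq\mathcal J$, let $\mathcal I_{\rm R}$ and $\mathcal I_{\rm T}$ be the sets of first and second coordinates of its pairs. Let $\mathcal K_i$ denote an arbitrary set of users in cell $i$.

\begin{theorem}[Necessary Conditions]\label{thm:nec}
If the channels are generic and linear IA is feasible, then
\begin{subequations}
\begin{gather}
M_j\ge d_j,\quad N_u\ge d_u\quad\text{for all }j,u,\label{eq:Na}\\
\sum_{j\in\mathcal I_{\rm T}}(M_j-d_j)d_j+\sum_{i\in\mathcal I_{\rm R}}\sum_{u\in\mathcal K_i}(N_u-d_u)d_u\notag\\
\ge\sum_{(i,j)\in\mathcal I}d_j\sum_{u\in\mathcal K_i}d_u\quad\text{for all }\mathcal I,\{\mathcal K_i\},\label{eq:Nb}\\
\max\{M_{\rm A},N_{\rm B}\}\ge d_{\rm A}+d_{\rm B}.\label{eq:Nc}
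\end{gather}
\end{subequations}
In \eqref{eq:Nc}, A is any set of BSs and B is any set of users outside their cells. The total numbers of antennas in A and B are $M_{\rm A}$ and $N_{\rm B}$, and the total numbers of streams are $d_{\rm A}$ and $d_{\rm B}$.
\end{theorem}

\subsection{Proof of \eqref{eq:Na}}
\begin{IEEEproof}
Every $\bm T_i$ is invertible, so every $\bm V_j$ and every $\bm U_u$ has full column rank.
\end{IEEEproof}

\subsection{Proof of \eqref{eq:Nb}}
Partition each channel, and consider transmit and receive matrices, as follows:
\begin{equation}\label{eq:chart}
\begin{gathered}
\bm H_{uj}=\begin{bmatrix}\bm C_{uj}&\bm A_{uj}\\ \bm B_{uj}&\bm D_{uj}\end{bmatrix},\qquad \bm C_{uj}\in\mathbb C^{d_u\times d_j},\\
\bm U_u^H=\begin{bmatrix}\bm I_{d_u}&\bm Y_u\end{bmatrix},\qquad
\bm V_j=\begin{bmatrix}\bm I_{d_j}\\ \bm X_j\end{bmatrix}.
\end{gathered}
\end{equation}
For such matrices, \eqref{eq:IAc} says that on every cross link
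\begin{equation}\label{eq:F}
\bm F_{uj}:=\bm A_{uj}\bm X_j+\bm Y_u\bm B_{uj}+\bm Y_u\bm D_{uj}\bm X_j=-\bm C_{uj}.
\end{equation}

\begin{IEEEproof}
Take an IA solution. Renumber the antennas so that the top square block of each $\bm V_j$ and each $\bm U_u$ is invertible; the channels stay generic. Multiplying on the right by the inverses of these blocks gives a solution of \eqref{eq:F}.

Let $\mathbb L$ be generated by the entries of all $\bm A$, $\bm B$ and $\bm D$ blocks. The right side of \eqref{eq:Nb} counts the entries of the blocks $\bm C_{uj}$ with $(i,j)\in\mathcal I$ and $u\in\mathcal K_i$. These entries are algebraically independent over $\mathbb L$. By \eqref{eq:F}, they lie in the field generated over $\mathbb L$ by the entries of the corresponding $\bm X_j$ and $\bm Y_u$, whose number is at most the left side. Fact~1 gives \eqref{eq:Nb}.
\end{IEEEproof}

\subsection{Proof of \eqref{eq:Nc}}
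\begin{IEEEproof}
The links from A to B form an $N_{\rm B}\times M_{\rm A}$ matrix $\bm H$, which has full rank by genericity. The block diagonal matrices $\bm V$ and $\bm U$ formed from the transmit matrices of A and the receive matrices of B have ranks $d_{\rm A}$ and $d_{\rm B}$, and $\bm U^H\bm H\bm V=\bm 0$. If $N_{\rm B}\ge M_{\rm A}$, then $\bm H\bm V$ has rank $d_{\rm A}$, and its columns lie in the kernel of $\bm U^H$. Hence $d_{\rm A}\le N_{\rm B}-d_{\rm B}$. The other case follows by transposing.
\end{IEEEproof}

\section{Necessary and Sufficient Conditions for the Divisible Case}\label{sec:suf}
The following is the main theorem of \cite{LY}, without its additional hypothesis that $d$ divides every $N_u$.

\begin{theorem}[Necessary and Sufficient Conditions]\label{thm:main}
Suppose that the channels are generic, that $d_u=d$ for every user, and that $d$ divides every $M_j$. Then linear IA is feasible if and only if
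\begin{subequations}\label{eq:S}
\begin{gather}
M_j\ge K_jd,\quad N_u\ge d\quad\text{for all }j,u,\label{eq:Sa}\\
\sum_{j\in\mathcal I_{\rm T}}(M_j-K_jd)K_j+\sum_{i\in\mathcal I_{\rm R}}\sum_{u\in\mathcal K_i}(N_u-d)\notag\\
\ge\sum_{(i,j)\in\mathcal I}K_j|\mathcal K_i|d\quad\text{for all }\mathcal I,\{\mathcal K_i\}.\label{eq:Sb}
\end{gather}
\end{subequations}
\end{theorem}

\subsection{Proof of the necessity}
\begin{IEEEproof}
Put $d_u=d$ and $d_j=K_jd$ in \eqref{eq:Na} and \eqref{eq:Nb}, and divide the latter by $d$.
\end{IEEEproof}

\subsection{Proof of the sufficiency}
\subsubsection{Two lemmas}
The first lemma lets us choose the coefficients on the left side of \eqref{eq:F}, provided that we can then reach every right side.

\begin{lemma}\label{lem:special}
Let $f(\theta,z)$ be a vector of $m$ polynomials with rational coefficients in two lists of variables, $\theta$ and $z$. Suppose that $z\mapsto f(\theta^0,z)$ maps onto $\mathbb C^m$ for some complex value $\theta^0$. If the entries of the complex vectors $\gamma$ and $\theta$ are together algebraically independent over $\mathbb Q$, then $f(\theta,z)=\gamma$ has a solution $z$ with entries in $\overline{\mathbb Q(\gamma,\theta)}$.
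\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:special}.
\end{IEEEproof}

The second lemma handles the linear equations that our choice will produce. Assume \eqref{eq:S}, and define the nonnegative integers
\[
\mu_j=M_j/d-K_j,\qquad n_u=N_u-d.
\]
Give each user $u$ a positive integer $t_u$, different for different users, and a row vector $\bm y_u$ of $n_u$ unknowns. Give each of the $K_jd$ streams $c$ of BS$_j$ a polynomial
\[
p_c(t)=\sum_{0\le s<\mu_j}x_{c,s}\,t^s
\]
with $\mu_j$ unknown coefficients. Call $(u,c)$ a \emph{cross pair} if user $u$ and stream $c$ belong to different cells.

\begin{lemma}\label{lem:circuit}
Assume \eqref{eq:S}. For each cross pair let $\bm b_{uc}\in\mathbb C^{n_u}$ be a column vector, and suppose that the entries of all these vectors are algebraically independent over $\mathbb Q$. Then the linear forms
\begin{equation}\label{eq:forms}
\ell_{uc}=p_c(t_u)+\bm y_u\bm b_{uc},
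\end{equation}
one for each cross pair, are linearly independent over $\mathbb C$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:circuit}.
\end{IEEEproof}

\subsubsection{Proof of the sufficiency in Theorem~\ref{thm:main}}
\begin{IEEEproof}
We seek matrices of the form \eqref{eq:chart}. Let $z$ list the entries of all $\bm X_j$ and $\bm Y_u$. Over the cross links, let $\theta$ list the entries of the $\bm A$, $\bm B$ and $\bm D$ blocks, let $\gamma$ list those of the $-\bm C_{uj}$, and let $f$ list those of the $\bm F_{uj}$. Then \eqref{eq:F} reads $f(\theta,z)=\gamma$.

Define $\theta^0$ by keeping the given generic blocks $\bm B_{uj}$ and setting
\[
\bm A_{uj}=\begin{bmatrix}\bm I_d&t_u\bm I_d&\cdots&t_u^{\mu_j-1}\bm I_d\end{bmatrix},\qquad \bm D_{uj}=\bm 0.
\]
Cut $\bm X_j$ into $\mu_j$ blocks $\bm X_{j,s}$ of $d$ rows each. At $\theta^0$ we have
\[
\bm F_{uj}=\sum_{0\le s<\mu_j}t_u^s\bm X_{j,s}+\bm Y_u\bm B_{uj}.
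\]
Fix a row index $r\in\{1,\dots,d\}$. The $(r,c)$ entry of $\bm F_{uj}$ is the form \eqref{eq:forms}, where $x_{c,s}$ is the $(r,c)$ entry of $\bm X_{j,s}$, $\bm y_u$ is row $r$ of $\bm Y_u$, and $\bm b_{uc}$ is column $c$ of $\bm B_{uj}$. For each $r$ these forms are independent by Lemma~\ref{lem:circuit}, and different values of $r$ involve disjoint sets of unknowns. Hence the linear map $z\mapsto f(\theta^0,z)$ is onto.

By Lemma~\ref{lem:special}, the equations \eqref{eq:F} for the given channels have a solution with entries in $\overline{\mathbb L}$, where $\mathbb L$ is generated by the entries of the cross links. For this solution, $\det\bm T_i$ is a polynomial over $\overline{\mathbb L}$ in the entries of the direct links. It is not the zero polynomial, since it equals $1$ when the $\bm C$ blocks of the direct links of cell $i$ stack to the identity and their other blocks vanish. The entries of the direct links are algebraically independent over $\overline{\mathbb L}$ by Fact~1. So every $\bm T_i$ is invertible, and IA is feasible.
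\end{IEEEproof}

\section{Discussion: Proper vs Feasible}\label{sec:disc}
Both examples below have $G=2$ and $d=2$. With two cells it is enough to check \eqref{eq:Sb} for $\mathcal I=\{(1,2)\}$ and $\mathcal I=\{(2,1)\}$, because the inequality for $\mathcal I=\mathcal J$ is the sum of these two.

\subsection{``Proper''$=$``Feasible''}
Let each BS have six antennas and serve two users, one with three antennas and one with five. Condition \eqref{eq:Sb} reads $4+n_u\ge4$ for one user and $4+1+3\ge8$ for both, so IA is feasible by Theorem~\ref{thm:main}. This case cannot be reached by switching off antennas until all numbers are even, since the system then becomes improper.

\subsection{``Proper''$\ne$``Feasible''}
Divisibility at the users alone is not enough. Let BS$_1$ have five antennas and two users, let BS$_2$ have two antennas and one user, and let every user have four antennas. Condition \eqref{eq:Sb} reads $2+2|\mathcal K_2|\ge4|\mathcal K_2|$ for BS$_1$ and $2|\mathcal K_1|\ge2|\mathcal K_1|$ for BS$_2$, so the system is proper. However, \eqref{eq:Nc} for BS$_1$ and the user of cell~2 would require $\max\{5,4\}\ge4+2$. Hence IA is infeasible.

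\section{Conclusion}\label{sec:concl}
We proved that a generic MIMO-IBC with $d$ streams per user admits linear IA exactly when it is proper, provided that $d$ divides the number of antennas at every BS. One special choice of coefficients reduces the problem to polynomial interpolation with extra unknowns, and there a minimal dependency would exhibit an improper subsystem. The argument does not address general stream allocations or symbol extensions.

\appendices
\section{Proof of Lemma \ref{lem:special}}\label{app:special}
\begin{IEEEproof}
Suppose there is no such solution. By Fact~2, the constant $1$ is a combination of the polynomials $f_e(\theta,z)-\gamma_e$, $1\le e\le m$, with coefficients in $\mathbb Q(\gamma,\theta)[z]$. Clearing denominators gives
\[
P(\gamma,\theta)=\sum_{e=1}^m R_e(\gamma,\theta,z)\bigl(f_e(\theta,z)-\gamma_e\bigr)
\]
for polynomials $P\ne0$ and $R_e$ over $\mathbb Q$. By algebraic independence, this remains an identity when $\gamma$ and $\theta$ are regarded as variables. Substituting $\gamma=f(\theta,z)$ yields
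\begin{equation}\label{eq:P}
P\bigl(f(\theta,z),\theta\bigr)=0\quad\text{in }\mathbb C[\theta,z].
\end{equation}

Divide $P$ by the highest power of $\theta_1-\theta_1^0$ that divides it. Identity \eqref{eq:P} survives, because $\mathbb C[\theta,z]$ has no zero divisors. Setting $\theta_1=\theta_1^0$ now leaves $P$ nonzero and gives an identity of the same kind with one parameter fewer. Repeat this for each entry of $\theta$. We end with a nonzero polynomial $P_0(\gamma)$ such that $P_0(f(\theta^0,z))=0$ for all $z$. This is impossible, since $f(\theta^0,z)$ takes every value in $\mathbb C^m$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:circuit}}\label{app:circuit}
\begin{IEEEproof}
Suppose not, and let $\Gamma$ be a minimal set of cross pairs whose forms are dependent. Their span $W$ has dimension $|\Gamma|-1$, and any $|\Gamma|-1$ of them are a basis of it. We show that $W$ contains every unknown of every user and stream occurring in $\Gamma$.

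\emph{Users.} The dependence is expressed by the vanishing of minors, which are integer polynomials in the entries of the vectors $\bm b$. By algebraic independence, these minors vanish identically. So, for $(u,c)\in\Gamma$, the forms stay dependent when $\bm b_{uc}$ is replaced by any vector $\bm\beta$. The other forms of $\Gamma$ are unchanged and are a basis of $W$. Hence
\[
p_c(t_u)+\bm y_u\bm\beta\in W\quad\text{for all }\bm\beta\in\mathbb C^{n_u}.
\]
Thus $W$ contains $p_c(t_u)$ and every entry of $\bm y_u$.

\emph{Streams.} Let a stream $c$ of BS$_j$ occur in $g_c\ge1$ pairs of $\Gamma$. By minimality, the linear relation among the forms has no zero coefficient. Keeping only the unknowns $x_{c,s}$ in it, we find that the $g_c$ values $p_c(t_u)$, $(u,c)\in\Gamma$, are dependent. By Lagrange interpolation, the values of $p_c$ at $\mu_j$ or fewer distinct points are independent, and its values at $\mu_j$ distinct points span all its coefficients. Hence $g_c>\mu_j$, and $W$ contains every $x_{c,s}$.

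\emph{Counting.} Let $\mathcal U$ be the set of users occurring in $\Gamma$, and let $\mathcal S_j$ be the set of streams of BS$_j$ occurring in $\Gamma$. We have shown that
\begin{equation}\label{eq:count}
\sum_{u\in\mathcal U}n_u+\sum_j\sum_{c\in\mathcal S_j}\mu_j\le\dim W<|\Gamma|=\sum_j\sum_{c\in\mathcal S_j}g_c.
\end{equation}
Let $\mathcal K_i$ consist of the users of $\mathcal U$ in cell $i$. Let $\mathcal I$ consist of the $(i,j)$ for which some pair in $\Gamma$ joins a user of cell $i$ to a stream of BS$_j$. Put $h_j=\sum_{i:(i,j)\in\mathcal I}|\mathcal K_i|$. Then $\mu_j<g_c\le h_j$ for $c\in\mathcal S_j$, and $|\mathcal S_j|\le K_jd$. So \eqref{eq:count} gives
\[
\sum_{u\in\mathcal U}n_u<\sum_{j\in\mathcal I_{\rm T}}K_jd\,(h_j-\mu_j).
\]
Since $n_u=N_u-d$ and $d\mu_j=M_j-K_jd$, this is exactly the negation of \eqref{eq:Sb} for these $\mathcal I$ and $\mathcal K_i$, a contradiction.
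\end{IEEEproof}

\end{document}
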